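\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\m}{\mathrm m}
\newcommand{\pp}{\mathrm P}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Li}{{\mathrm L^\infty}}
\newcommand{\Lt}{{\mathrm L^2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}
\title[A short proof of annealed estimates for 2D random matching]{A short proof of the annealed estimates for the quadratic 2D random matching problem}
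\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quadratic matching of two clouds of about $n$ correlated points, drawn from a rough density on a closed surface or on the square. Clozeau and Mattesini proved that an optimal plan is close to the plan predicted by the linearized Monge--Amp\`ere equation. We give a short proof of their theorem, which consists in expanding a square around an explicit potential. It uses neither elliptic regularity nor a previously known stability theorem for optimal maps. It also gives more: the error improves from $\sqrt{\log n\log\log n}/n$ to $\log\log n/n$, every optimal plan is covered, and the $\beta$-mixing hypothesis is not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The random matching problem and its asymptotics}
Two random point clouds $\{X_i\}_{i\le n}$ and $\{Y_j\}_{j\le m}$ on a compact surface $(\M,\dd)$ define the empirical measures
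\[
\mu^n:=\frac1n\sum_{i=1}^n\delta_{X_i}\quad\text{and}\quad\nu^m:=\frac1m\sum_{j=1}^m\delta_{Y_j}.
\]
The quadratic matching problem is to minimize $\int\dd^2(x,y)\,\dd\pi$ over the couplings $\pi$ of $\mu^n$ and $\nu^m$. The minimum is the squared Wasserstein distance $W_2^2(\mu^n,\nu^m)$.

For independent uniform points and $m=n$, the cost is of order $\log n/n$, by the work of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. The leading constant was predicted by Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS} and established by Ambrosio, Stra and Trevisan \cite{AST}; see \cite{AG} for a rate and \cite{AGoT} for non-constant densities. Recent preprints treat other powers of the distance \cite{AGGT} and, for independent points with a smooth density, the next term of the expansion \cite{Xu}.

Our subject is the minimizer. Ambrosio, Glaudo and Trevisan \cite{AGlT} approximated the optimal map from the volume measure to independent uniform points. Clozeau and Mattesini \cite{CM} extended this to two clouds, rough densities and correlated points, and theirs is the only proof we know in that generality. For the semi-discrete problem with independent uniform points on the flat torus, Goldman, Huesmann and Otto \cite{GHO} lowered the error to $\log\log n/n$ by means of a large-scale regularity theory. Here we obtain this rate in the whole setting of \cite{CM}, by an elementary argument.

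\subsection{Linearization ansatz}
Suppose that all points have law $\rho\,\dd\m$, where $\m$ is the volume measure. Both empirical measures are then close to $\rho$, so a small displacement $\nabla h$ should turn $\mu^n$ into approximately $\mu^n-\nabla\cdot\rho\nabla h$. The ansatz of \cite{CLPS} is accordingly that $x$ is matched near $\exp_x(\nabla h(x))$, where $\nabla\cdot\rho\nabla h=\mu^n-\nu^m$. Dirac masses give $h$ infinite energy. As in \cite{AST}, one therefore smooths the right-hand side with the heat semigroup $(\pp_t)_{t>0}$, for a time slightly larger than $1/n$.

\subsection{Formulation of the main results}
Throughout, $\M$ is a smooth closed connected Riemannian surface or the square $[0,1]^2$. On the square, all equations carry Neumann conditions, $\exp_xv:=x+v$, and distances are measured in $\mathbb R^2$. We denote by $0<\lambda_1\le\lambda_2\le\dots$ the non-zero eigenvalues of $-\Delta$, and by $\hat f(k)$ the coefficients of $f$ along corresponding orthonormal eigenfunctions. The $\alpha$-mixing coefficients of a sequence $\{X_i\}_{i\ge1}$ are
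\[
\alpha_\ell:=\sup|\mathrm{cov}(U,V)|,
\]
where the supremum is over $k\ge1$ and over random variables $|U|,|V|\le1$ that are measurable with respect to $\{X_i\}_{i\le k}$ and $\{X_i\}_{i\ge k+\ell}$, respectively.

\begin{assumption}\label{ass}
The probability density $\rho$ satisfies, for some $\lambda,\Lambda,\eps>0$,
\[
\lambda\le\rho\le\Lambda\quad\text{and}\quad\|\rho\|^2_{\mathrm H^\eps}:=\sum_{k\ge1}\lambda_k^{2\eps}\hat\rho(k)^2<\infty.
\]
Every point has law $\rho\,\dd\m$, and there are $a,b>0$ and $\eta\in(0,\infty]$ such that each cloud satisfies $\alpha_\ell\le a\exp(-b\ell^\eta)$ for all $\ell\ge1$.
\end{assumption}

Nothing is assumed on the joint law of the two clouds. The assumption becomes weaker as $\eps$ and $\eta$ decrease. In our statements and proofs we therefore \emph{replace $\eps$ by $\min\{\eps,\frac12\}$ and $\eta$ by $\min\{\eta,1\}$}, and we set
\[
\beta:=\tfrac12\ \text{ if }\eta=1,\qquad\beta:=\tfrac\eta4\ \text{ if }\eta<1.
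\]
The product $\M\times\M$ carries the squared distance $\dd^2(x,x')+\dd^2(y,y')$.

\begin{theorem}[Approximation of the transport plan]\label{thm:plan}
Let Assumption \ref{ass} hold, and fix $q\ge1$ and $\kappa\ge4+9/\eta$. For $n\ge3$ and $n/q\le m\le qn$, let $t:=\log^\kappa(n)/n$, let $h^{n,t}\in\mathrm H^1$ be the mean-zero weak solution of
\[
\nabla\cdot\rho\nabla h^{n,t}=\pp_t\mu^n-\pp_t\nu^m,
\]
and let $\gamma^{n,t}:=\big(\Id,\exp(\nabla h^{n,t})\big)_\#\pp_t\mu^n$. There is a random variable $\mathcal C_n$ such that every optimal plan $\pi$ between $\mu^n$ and $\nu^m$ satisfies
\begin{equation}\label{eq:main}
W_2^2(\pi,\gamma^{n,t})\le\mathcal C_n\frac{\log\log n}{n},\quad\text{with}\quad\E\big[\exp\big(\tfrac1C\mathcal C_n^{\beta}\big)\big]\le2.
\end{equation}
The constant $C$ depends only on $\M$, $q$, $\kappa$ and the quantities $\lambda,\Lambda,\eps,\|\rho\|_{\mathrm H^\eps},a,b,\eta$.
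\end{theorem}

Let $T^n$ be the optimal map from $\rho\,\dd\m$ to $\mu^n$, which exists by \cite{McC}.

\begin{theorem}[Approximation of the transport map]\label{thm:map}
Under the same hypotheses, let $f^{n,t}$ solve\footnote{This is the sign that corresponds to transport from $\rho$ to $\mu^n$, and it is the one used in \cite[Section 2]{CM}. The statement of Theorem 1.3 in the arXiv version of \cite{CM} displays the opposite sign.} $-\nabla\cdot\rho\nabla f^{n,t}=\pp_t\mu^n-\pp_t\rho$. Then, with $\mathcal C_n$ as integrable as in \eqref{eq:main},
\[
\int_\M\dd^2\big(T^n,\exp(\nabla f^{n,t})\big)\,\dd\m\le\mathcal C_n\frac{\log\log n}{n}.
\]
\end{theorem}

\begin{remark}[Comparison with \cite{CM}]
For $m/n$ converging in $[1,\infty)$, \cite[Theorem 1.2]{CM} bounds $\inf_\pi W_2^2(\pi,\gamma^{n,t})$ in two ways.
\begin{itemize}
\item[(i)] Under an additional $\beta$-mixing condition, the bound is $\mathcal C_n\,n^{-1}(\log n\log\log n)^{1/2}$, with $\E[\mathcal C_n]$ bounded.
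\item[(ii)] If the mixing exponent is $\eta>2$, the bound is $\mathcal C_n\,n^{-1}(\log^{1+2/\eta}(n)\log\log n)^{1/2}$, with $\E[\exp(\frac1C\mathcal C_n^{1/2})]\le2$.
\end{itemize}
Both follow from \eqref{eq:main}, because $\log\log n\le\log n$ and because $\beta=\frac12$ in case {\rm(ii)}. In the same way our results contain \cite[Theorem 1.3]{CM}, and also \cite[Remark 1.4]{CM} without its hypothesis on the eigenfunctions.
\end{remark}

\subsection{Extension to Markov chains}\label{sec:markov}
The paper \cite{CM} also treats Markov chains whose transition kernel has a density with values in $[\lambda,\Lambda]$. For such chains, started from any law at time $0$, Theorems \ref{thm:plan} and \ref{thm:map} hold with $\eta=1$, provided that the invariant density $\rho$ belongs to $\mathrm H^\eps$. The few lines needed are in Appendix \ref{app:markov}.

\subsection{Open problems}
We prove no lower bound, and we have not optimized $\kappa$. One may ask whether the semi-discrete error is $O(1/n)$ at $t=1/n$; see \cite{GHO} for a result in this direction on the torus. We also do not know whether the hypothesis $\rho\in\mathrm H^\eps$ can be removed.

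\section{Structure of the proof}

\subsubsection*{General strategy}
We prove an error estimate for two arbitrary probability measures $\mu,\nu$ (Proposition \ref{prop:det}). It involves two statistics of $\mu-\rho$ and $\nu-\rho$, which we then bound for point clouds (Proposition \ref{prop:fluct}). The deterministic estimate rests on two observations.

\subsubsection*{Expanding the square}
For a smooth function $\phi$, in flat coordinates,
\[
|y-x-\nabla\phi(x)|^2=|y-x|^2-2\big(\phi(y)-\phi(x)\big)+|\nabla\phi(x)|^2+O\big(\|\nabla^2\phi\|_\Li|y-x|^2\big).
\]
The two terms involving $\phi$ have the same integral under all couplings of $\mu$ and $\nu$. An optimal plan thus almost minimizes the integral of the left-hand side, which leads to a \emph{linear} stability estimate (Lemma \ref{lem:stab}). The stability theorem of \cite{AGlT}, used in \cite{CM}, contains instead a product with $W_2(\mu,\nu)$, and this is what costs a factor $\sqrt{\log n/\log\log n}$.

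The expansion is the quasi-orthogonality of Goldman and Otto \cite{GO}. In \cite{GHO} it serves to pass from the map to the cost, and a related cancellation for costs is used in \cite{Xu}. Linear stability near a smooth map is due, in flat space, to Manole, Balakrishnan, Niles-Weed and Wasserman \cite{MBNW} and to Balakrishnan and Manole \cite{BM}. Lemma \ref{lem:stab} is a Riemannian variant which tolerates an additive error, and for this reason needs only Taylor's formula.

\subsubsection*{An explicit potential}
Since $\rho$ is rough, we cannot take $\phi=h^{n,t}$. In \cite{CM} the coefficient is mollified, and the new solution is controlled through Schauder, Meyers, Riesz-transform and Littlewood--Paley estimates. We solve no new equation, and take
\[
\phi:=\frac1{\pp_\tau\rho}\int_t^\tau\pp_s(\nu-\mu)\,\dd s,
\]
where $\tau$ is a negative power of $\log n$. The integral oscillates on scales below $\sqrt\tau$, on which $\pp_\tau\rho$ is nearly constant. Hence $\rho\nabla\phi$ is close in $\Lt$ to the gradient of the solution of the Poisson equation. This one fact shows both that $\nabla\phi$ is close to $\nabla h^{n,t}$ and that $\exp(\nabla\phi)$ nearly transports $\pp_t\mu$ to $\pp_t\nu$.

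\subsubsection*{Control of the fluctuations}
The potential $\phi$ ignores the heat times in $[\frac1n,t]\cup[\tau,\infty)$. Their contribution is the squared norm of an empirical mean in a Hilbert space, and it is the source of the factor $\log\log n$. For the times in $[\frac1n,t]$ this is the refined contractivity estimate of Ambrosio and Glaudo \cite{AG}. All other errors come with a large negative power of $\log n$, so a crude uniform bound suffices for them.

Beyond textbook facts we quote Gaussian heat kernel bounds, the Benamou--Brenier inequality, a martingale inequality, and the Bernstein inequality of \cite{MPR}. The last one serves only to reach the exponent $\beta=\frac12$.

\section{Proofs}

\subsection{Notations and preliminary results}
We write $A\lesssim B$ for $A\le CB$. The constants $C,c>0$ may change from line to line and have the dependence stated in Theorem \ref{thm:plan}. We identify densities with measures, omit $\dd\m$ in integrals, and write $\mu^s:=\pp_s\mu$ and $\rho_s:=\pp_s\rho\in[\lambda,\Lambda]$. For a random variable $U$ we set $\|U\|_p:=\E[|U|^p]^{1/p}$.

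\medskip\noindent\textbf{Heat semigroup.}
The heat kernel satisfies
\begin{equation}\label{eq:gauss}
|\nabla_x^jp_s(x,y)|\lesssim s^{-1-j/2}\exp\big(-c\,\dd^2(x,y)/s\big)\quad\text{for }j=0,1,2\text{ and }0<s\le1;
\end{equation}
see \cite{ST} and \cite[Section 3]{AG}. On the square this follows from the case of the torus by reflection. By integration, for $s\le1$ and any probability measure $\mu$,
\begin{equation}\label{eq:heat}
\|\nabla^j\pp_sf\|_\Li\lesssim s^{-j/2}\|f\|_\Li,\qquad\|\mu^s\|_\Lt^2\lesssim s^{-1},\qquad W_2^2(\mu,\mu^s)\lesssim s.
\end{equation}
For a signed measure $\xi$ of zero mass, let $\|\xi\|_{-1}^2:=\sum_k\hat\xi(k)^2/\lambda_k$. This is $\int|\nabla u|^2$, where $-\Delta u=\xi$. For $0<r<s\le\infty$, with $\pp_\infty\xi:=0$, we have
\begin{equation}\label{eq:band}
\|\pp_r\xi-\pp_s\xi\|_{-1}^2\le2\int_r^s\|\pp_u\xi\|_\Lt^2\,\dd u\quad\text{and}\quad\int_1^\infty\|\pp_u\xi\|_\Lt^2\,\dd u\lesssim\|\pp_1\xi\|_\Lt^2.
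\end{equation}
Indeed, $(e^{-r\lambda_k}-e^{-s\lambda_k})^2\le e^{-2r\lambda_k}-e^{-2s\lambda_k}$, and $\lambda_1>0$. The inequalities $\min\{1,x\}^2\le\min\{x^{2\eps},x^{1+2\eps}\}$ and $xe^{-2x}\le x^{2\eps}$, applied to $x=s\lambda_k$, give for $0<r<s\le1$
\begin{equation}\label{eq:rho}
\|\rho-\rho_s\|_\Lt^2\lesssim s^{2\eps},\qquad\|\nabla\rho_s\|_\Lt^2\lesssim s^{2\eps-1},\qquad\|\rho_r-\rho_s\|_{-1}^2\lesssim s^{1+2\eps}.
\end{equation}

\medskip\noindent\textbf{Wasserstein distance.}
Let $f_0,f_1$ be smooth positive probability densities and let $-\Delta u=f_1-f_0$. If $\chi$ increases smoothly from $\chi(0)=0$ to $\chi(1)=1$, the curve $f_s:=(1-\chi(s))f_0+\chi(s)f_1$ solves $\partial_sf_s+\nabla\cdot(\chi'(s)\nabla u)=0$. The Benamou--Brenier inequality \cite{BB} states that $W_2^2(f_0,f_1)\le\int_0^1\int\chi'(s)^2|\nabla u|^2/f_s\,\dd s$. Taking $\chi(s)=s$ and $\chi(s)=s^2$, we get the known bounds (cf.\ \cite{AST,Peyre})
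\begin{equation}\label{eq:BB}
W_2^2(f_0,f_1)\le\int\frac{|\nabla u|^2}{\min\{f_0,f_1\}}\quad\text{and}\quad W_2^2(f_0,f_1)\le\frac4{\inf f_1}\|f_1-f_0\|_{-1}^2.
\end{equation}

\medskip\noindent\textbf{Exponential map.}
There is $c_0\in(0,\frac14]$ such that, for $v,w\in T_x\M$ with $|w|\le c_0$,
\begin{equation}\label{eq:exp}
\dd(\exp_xv,\exp_xw)\lesssim|v-w|,\quad\text{and the reverse bound holds if }|v|=\dd(x,\exp_xv).
\end{equation}
This is trivial on the square. On a closed surface, take $4c_0$ smaller than the injectivity radius. For $|v|\le2c_0$, use that $\exp_x$ is bi-Lipschitz on this ball, uniformly in $x$. For $|v|>2c_0$, the larger side of each asserted inequality is at least $c_0$, and the smaller side is at most $\mathrm{diam}(\M)+c_0$.

We call $\phi\in\mathrm C^2(\M)$ \emph{admissible} if $\|\nabla\phi\|_\Li+\|\nabla^2\phi\|_\Li\le c_0$. Since $\exp$ is smooth on the unit ball bundle, $S:=\exp(\nabla\phi)$ is then $C$-Lipschitz. Pushing forward by $S$ or by $(\Id,S)$ therefore increases $W_2$ at most by a constant factor.

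\subsection{Stability estimate}

\begin{lemma}[Linear stability]\label{lem:stab}
Let $\phi$ be admissible, $S:=\exp(\nabla\phi)$, $\omega:=\|\nabla^2\phi\|_\Li\|\nabla\phi\|_\Li^2$ and
\[
\mathcal G(\mu,\nu):=W_2^2(\mu,\nu)-2\int\phi\,\dd(\nu-\mu)+\int|\nabla\phi|^2\,\dd\mu+2\omega.
\]
For all probability measures $\mu,\nu,\mu',\nu'$ on $\M$ and every optimal plan $\pi$ between $\mu$ and $\nu$,
\begin{equation}\label{eq:stab}
\int\dd^2(S(x),y)\,\dd\pi\lesssim W_2^2(\mu,\mu')+W_2^2(\nu,\nu')+\mathcal G(\mu',\nu')+\omega.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
D(x,y):=\dd^2(x,y)-2\big(\phi(y)-\phi(x)\big)+|\nabla\phi(x)|^2+2\omega.
\]
Write $y=\exp_xv$ with $|v|=\dd(x,y)$. By Taylor's formula along this geodesic,
\begin{align*}
\big|D(x,y)-2\omega-|v-\nabla\phi(x)|^2\big|&=2\big|\phi(y)-\phi(x)-\nabla\phi(x)\cdot v\big|\\
&\le\|\nabla^2\phi\|_\Li|v|^2\le\tfrac12|v-\nabla\phi(x)|^2+2\omega.
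\end{align*}
Together with \eqref{eq:exp}, this gives
\[
\dd^2(S(x),y)\lesssim D(x,y)\lesssim\dd^2(S(x),y)+\omega.
\]
The minimum of $\int D\,\dd\pi'$ over the couplings $\pi'$ of $\mu$ and $\nu$ equals $\mathcal G(\mu,\nu)$, and it is attained at $\pi$. By the gluing lemma, the minimum of $\int\dd^2(S(x),y)\,\dd\pi'$ equals $W_2^2(S_\#\mu,\nu)$. Hence
\begin{equation}\label{eq:chain}
W_2^2(S_\#\mu,\nu)\le\int\dd^2(S(x),y)\,\dd\pi\lesssim\mathcal G(\mu,\nu)\lesssim W_2^2(S_\#\mu,\nu)+\omega.
\end{equation}
As $S$ is Lipschitz, $W_2^2(S_\#\mu,\nu)\lesssim W_2^2(\mu,\mu')+W_2^2(S_\#\mu',\nu')+W_2^2(\nu',\nu)$. The middle term is $\lesssim\mathcal G(\mu',\nu')$, by \eqref{eq:chain} for the pair $(\mu',\nu')$.
\end{proof}

\subsection{Deterministic error estimate}
Let $n\ge3$ and $L:=\log n$, and fix two times $t,\tau$ with
\begin{equation}\label{eq:times}
2/n\le t\quad\text{and}\quad L^2t\le\tau\le1.
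\end{equation}
To a probability measure $\mu$ we attach two numbers. The first is
\[
\mathcal E(\mu):=\int_I\|\pp_s(\mu-\rho)\|_\Lt^2\,\dd s,\qquad I:=[\tfrac1n,t]\cup[\tau,\infty).
\]
The second, $K(\mu)$, is the smallest $K\ge1$ such that
\begin{equation}\label{eq:K}
\|\pp_s(\mu-\rho)\|_\Li\le\sqrt{\frac K{ns}}+\frac K{ns}\quad\text{for all }s\in[\tfrac1n,1].
\end{equation}

\begin{proposition}[Deterministic estimate]\label{prop:det}
Let $\pi$ be an optimal plan between two probability measures $\mu$ and $\nu$. Let $\nabla\cdot\rho\nabla h=\mu^t-\nu^t$ and $\gamma:=(\Id,\exp(\nabla h))_\#\mu^t$. Set $\mathcal E:=\mathcal E(\mu)+\mathcal E(\nu)$, $K\ge\max\{K(\mu),K(\nu)\}$ and $\theta:=\sqrt{K/(nt)}$. Then
\begin{equation}\label{eq:det}
W_2^2(\pi,\gamma)\lesssim\mathcal E+\frac1n+t^{1+2\eps}+\big(\tau^{2\eps}+\theta+\theta^2\big)\frac{KL^2}n.
\end{equation}
If $\mu=\rho$, the same bound holds for $\int\dd^2\big(\exp_x(\nabla h(x)),y\big)\,\dd\pi$.
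\end{proposition}

\begin{proof}
The first step reduces the claim to the choice of a potential. The next two steps treat the typical case $\theta\le c_1$, where $c_1\le\min\{1,\lambda/4\}$ is a small constant. The last step treats the case $\theta>c_1$.

\step{Step 1. Reduction to a smooth potential.}
The function $g:=\int_t^\infty\pp_s(\nu-\mu)\,\dd s$ solves $-\Delta g=\nu^t-\mu^t$. For an admissible $\phi$, set $S:=\exp(\nabla\phi)$ and
\[
R:=\|\nabla g-\rho\nabla\phi\|_\Lt.
\]
Testing $\nabla\cdot\rho\nabla(h-\phi)=\nabla\cdot(\nabla g-\rho\nabla\phi)$ with $h-\phi$ gives $\|\nabla h-\nabla\phi\|_\Lt\le R/\lambda$. By \eqref{eq:exp}, therefore, $\int\dd^2(\exp(\nabla h),S)\lesssim R^2$. We pass from $\pi$ to $\gamma$ through $(\Id,S)_\#\mu$ and $(\Id,S)_\#\mu^t$, and obtain
\begin{equation}\label{eq:red}
W_2^2(\pi,\gamma)\lesssim\int\dd^2(S(x),y)\,\dd\pi+W_2^2(\mu,\mu^t)+\|\mu^t\|_\Li R^2.
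\end{equation}
If $\mu=\rho$, the right-hand side also controls $\int\dd^2(\exp_x(\nabla h(x)),y)\,\dd\pi$, by the triangle inequality. It remains to bound this right-hand side for one admissible $\phi$.

\step{Step 2. The potential for $\theta\le c_1$.}
Let
\[
\psi:=\int_t^\tau\pp_s(\nu-\mu)\,\dd s\quad\text{and}\quad\phi:=\frac\psi{\rho_\tau}.
\]
For $s\in[t,1]$ we have $K/(ns)\le1$. Writing $\pp_s=\pp_{s/2}\pp_{s/2}$, we deduce from \eqref{eq:heat} and \eqref{eq:K} that $\|\nabla^j\pp_s(\nu-\mu)\|_\Li\lesssim s^{-(1+j)/2}\sqrt{K/n}$ for $j=0,1,2$. Integrating in $s$,
\[
\|\psi\|_\Li\lesssim\sqrt{K\tau/n},\qquad\|\nabla\psi\|_\Li\lesssim L\sqrt{K/n},\qquad\|\nabla^2\psi\|_\Li\lesssim\theta.
\]
Moreover $\|\nabla^j(1/\rho_\tau)\|_\Li\lesssim\tau^{-j/2}$ by \eqref{eq:heat}. The product rule and \eqref{eq:times} yield
\begin{equation}\label{eq:phi}
\|\nabla\phi\|_\Li\lesssim L\sqrt{K/n}\le\theta\quad\text{and}\quad\|\nabla^2\phi\|_\Li\lesssim\theta+L\sqrt{K/(n\tau)}\le2\theta.
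\end{equation}
We fix $c_1$ so small that $\phi$ is admissible, and we note that $\omega\lesssim\theta KL^2/n$. Next,
\[
\nabla g-\rho\nabla\phi=\nabla(g-\psi)+\frac{\rho_\tau-\rho}{\rho_\tau}\nabla\psi+\frac{\rho\psi}{\rho_\tau^2}\nabla\rho_\tau.
\]
By \eqref{eq:band}, $\|\nabla(g-\psi)\|_\Lt^2=\|\pp_\tau(\nu-\mu)\|_{-1}^2\lesssim\mathcal E$. For the other two terms we use \eqref{eq:rho} and the bounds on $\psi$. This gives
\begin{equation}\label{eq:R}
R^2\lesssim\mathcal E+\tau^{2\eps}\frac{KL^2}n.
\end{equation}

\step{Step 3. Conclusion for $\theta\le c_1$.}
By \eqref{eq:K}, both $\mu^t$ and $\nu^t$ are within $2\theta$ of $\rho_t$. In particular $\|\mu^t\|_\Li\lesssim1$ and $w:=\min\{\mu^t,\nu^t\}\ge\lambda/2$. We apply Lemma \ref{lem:stab} with $(\mu',\nu')=(\mu^t,\nu^t)$.

For the smoothing errors, we use \eqref{eq:heat} up to time $1/n$ and the second bound in \eqref{eq:BB} afterwards. Splitting $\mu=(\mu-\rho)+\rho$ and applying \eqref{eq:band} and \eqref{eq:rho}, we get
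\begin{equation}\label{eq:smooth}
W_2^2(\mu,\mu^t)\lesssim\frac1n+\|\mu^{1/n}-\mu^t\|_{-1}^2\lesssim\frac1n+\mathcal E+t^{1+2\eps},
\end{equation}
and likewise for $\nu$.

For $\mathcal G$, we use the first bound in \eqref{eq:BB} and the identity $\int\phi\,(\nu^t-\mu^t)=\int\nabla\phi\cdot\nabla g$, and complete the square:
\[
\mathcal G(\mu^t,\nu^t)\le\int\frac{|\nabla g-w\nabla\phi|^2}w+\int(\mu^t-w)|\nabla\phi|^2+2\omega.
\]
Here $0\le\mu^t-w\le4\theta$, and $\|w-\rho\|_\Lt^2\lesssim\theta^2+t^{2\eps}$ by \eqref{eq:rho}. With \eqref{eq:phi} we conclude that
\begin{equation}\label{eq:G}
\mathcal G(\mu^t,\nu^t)+\omega\lesssim R^2+(\theta+t^{2\eps})\frac{KL^2}n.
\end{equation}
Inserting \eqref{eq:stab}, \eqref{eq:R}, \eqref{eq:smooth} and \eqref{eq:G} into \eqref{eq:red} gives \eqref{eq:det}.

\step{Step 4. The case $\theta>c_1$.}
We take $\phi=0$, so that $S=\Id$ and $R=\|\nu^t-\mu^t\|_{-1}$. In this case $t\lesssim K/n$, and $\|\mu^t\|_\Li\lesssim\theta^2$ by \eqref{eq:K}.

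Let $\xi$ be $\mu-\rho$ or $\nu-\rho$. Then $\|\pp_s\xi\|_\Lt^2\lesssim K/(ns)$ for all $s\in[\frac1n,1]$. Indeed, if $K\le ns$ we square \eqref{eq:K}, and otherwise we use $\|\pp_s\xi\|_\Lt^2\le2\|\pp_s\xi\|_\Li$. By \eqref{eq:band} it follows that $\|\pp_t\xi\|_{-1}^2\lesssim KL/n$, and hence $R^2\lesssim KL/n$.

Finally, we pass from $\mu$ to $\nu$ through $\mu^t$, $\rho_t$ and $\nu^t$. By \eqref{eq:heat} and the second bound in \eqref{eq:BB},
\[
W_2^2(\mu,\nu)+W_2^2(\mu,\mu^t)\lesssim t+\frac{KL}n\lesssim\frac{KL}n.
\]
The right-hand side of \eqref{eq:red} is thus $\lesssim\theta^2KL/n$.
\end{proof}

\subsection{Fluctuation estimates}
We now bound the two statistics. We use two general inequalities for mixing sequences, which are proved in Appendix \ref{app:prob}.

\begin{proposition}[Fluctuation estimates]\label{prop:fluct}
Let $\mu$ be the empirical measure of $N$ points satisfying Assumption \ref{ass}, with $N\ge3$ and $n/q\le N\le qn$. For all $p\ge1$,
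\[
\|\mathcal E(\mu)\|_p\lesssim p^{1+1/\eta}\,\frac{1+\log(nt)+\log(1/\tau)}n\quad\text{and}\quad\|K(\mu)^2\|_p\lesssim p^{1/\beta}L^{6/\eta}.
\]
\end{proposition}

\begin{proof}
{\sc Step 1. Bound on $\mathcal E$.}
Let $H:=\Lt(I\times\M)$, and let $F(y)\in H$ be the function $(s,x)\mapsto\pp_s(\delta_y-\rho)(x)$. Then $\E[F(X_i)]=0$ and $\mathcal E(\mu)=|\frac1N\sum_iF(X_i)|_H^2$. By \eqref{eq:heat} and \eqref{eq:band},
\[
|F(y)|_H^2\lesssim1+\int_{I\cap(0,1]}\frac{\dd s}s=1+\log(nt)+\log(1/\tau).
\]
The claim is Lemma \ref{lem:hilbert} with exponent $2p$.

\step{Step 2. Bound on $K$.}
Fix $(s,x)\in[\frac1n,1]\times\M$. Then $\pp_s(\mu-\rho)(x)$ is the mean of the variables $\zeta_i:=p_s(x,X_i)-\E[p_s(x,X_i)]$, which satisfy $|\zeta_i|\lesssim1/s$ and $\E[\zeta_i^2]\le\Lambda\|p_s(x,\cdot)\|_\Lt^2\lesssim1/s$. Let $z\ge1$ and $y:=z\log^{3/\eta}N$. By Lemma \ref{lem:bern},
\begin{equation}\label{eq:point}
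|\pp_s(\mu-\rho)(x)|\lesssim\sqrt{\frac y{ns}}+\frac y{ns}
\end{equation}
outside an event of probability $\lesssim N^{2-cz^{2\beta}}$.

By \eqref{eq:gauss} and the heat equation, the left-hand side is $Cn^2$-Lipschitz in $(s,x)$. So if \eqref{eq:point} holds on an $n^{-3}$-net of $[\frac1n,1]\times\M$, it holds everywhere with a larger constant, and then $K(\mu)\lesssim y$. The net can be chosen with $\lesssim n^9$ points. A union bound gives
\[
\PP\big(K(\mu)>CzL^{3/\eta}\big)\lesssim N^{11-cz^{2\beta}}.
\]
The right-hand side is at most $\exp(-\frac c2z^{2\beta})$ once $cz^{2\beta}\ge22$. Integrating this tail proves the claim.
\end{proof}

\subsection{Proof of Theorems \ref{thm:plan} and \ref{thm:map}}
We apply Proposition \ref{prop:det} with $(\mu,\nu)=(\mu^n,\nu^m)$ for Theorem \ref{thm:plan}. For Theorem \ref{thm:map} we take $(\mu,\nu)=(\rho,\mu^n)$ and $\pi=(\Id,T^n)_\#\rho$, and use $\rho\ge\lambda$; here $\mathcal E(\rho)=0$ and $K(\rho)=1$. Set
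\[
A:=3/\eta,\qquad t:=L^\kappa/n,\qquad\tau:=L^{-(A+2)/(2\eps)}.
\]
For $n\ge n_0$, with $n_0$ large, \eqref{eq:times} holds, $m\ge3$ and $t^{1+2\eps}\le1/n$. For the finitely many $n<n_0$, the errors are bounded by a deterministic constant, as one sees from \eqref{eq:red} with $\phi=0$. So let $n\ge n_0$.

Write $K:=\max\{L^A,K(\mu),K(\nu)\}=:ZL^A$, so that $Z\ge1$. Since $\kappa\ge3A+4$, we have $\theta^2\le ZL^{-2A-4}$. Hence
\[
(\tau^{2\eps}+\theta+\theta^2)KL^2\le3ZL^{-A-2}\cdot ZL^{A+2}=3Z^2.
\]
Both error bounds therefore hold, for every optimal plan, with
\[
\mathcal C_n:=C\,\frac{n\mathcal E+Z^2}{\log\log n}.
\]
Now $\log(nt)+\log(1/\tau)\lesssim\log\log n$ and $1+1/\eta\le1/\beta$. Proposition \ref{prop:fluct} thus gives $\|\mathcal C_n\|_p\lesssim p^{1/\beta}$ for all $p\ge1$. Summing the exponential series, we obtain $\E[\exp(\frac1C\mathcal C_n^\beta)]\le2$.\qed

\appendix
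\section{Probabilistic tools}\label{app:prob}
Here $\{X_i\}_{i\ge1}$ is any sequence with $\alpha_\ell\le a\exp(-b\ell^\eta)$ and $\eta\le1$; the laws of the $X_i$ may differ. We set $\zeta_i:=F(X_i)-\E[F(X_i)]$ and $\Sigma:=\sum_{i=1}^N\zeta_i$ for a bounded measurable $F$. We write $\E_k$ for the expectation conditional on $X_1,\dots,X_k$, with $\E_k:=\E$ for $k\le0$.

The first lemma is known in substance: see \cite{DP} for covariance inequalities in Hilbert spaces and \cite{DM} for moment bounds. From \cite{DM} we use only that martingale differences $d_k$ in a Hilbert space satisfy
\begin{equation}\label{eq:mart}
\Big\|\sum_kd_k\Big\|_p^2\le(p-1)\sum_k\|d_k\|_p^2\quad\text{for }p\ge2.
\end{equation}

\begin{lemma}\label{lem:hilbert}
If $F$ takes values in a separable Hilbert space and $|F|\le M$, then $\|\Sigma\|_p^2\lesssim p^{1+1/\eta}NM^2$ for all $p\ge2$.
\end{lemma}

\begin{proof}
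By scaling and monotone convergence, we may assume that $M=\frac12$ and that the space is finite-dimensional. Let $V$ be a centred real function of $X_{k+j}$. Splitting $V$ at height $r$, we get
\[
\E|\E_kV|=\mathrm{cov}(\mathrm{sign}\,\E_kV,V)\le\alpha_jr+2\E[V^2]/r,
\]
and so $\E|\E_kV|\le3\sqrt{\alpha_j}\,\|V\|_2$. We apply this to $V=u\cdot\zeta_{k+j}$ and average over $u$ with respect to the standard Gaussian measure. The average of $|u\cdot v|$ is $\sqrt{2/\pi}\,|v|$ and that of $|u\cdot v|^2$ is $|v|^2$, so that $\E|\E_k\zeta_{k+j}|\le4\sqrt{\alpha_j}$. Since $|\zeta_i|\le1$, it follows that
\[
\sum_{j\ge1}\|\E_k\zeta_{k+j}\|_p\le\sum_{j\ge1}(4\sqrt{\alpha_j})^{1/p}\lesssim\ell:=\lceil p^{1/\eta}\rceil.
\]
Thus $\E_k\Sigma$ differs from $\sum_{i\le\min\{k,N\}}\zeta_i$ by $O(\ell)$ in $\|\cdot\|_p$. The martingale $(\E_{k\ell}\Sigma)_{k\ge0}$ therefore has increments of norm $O(\ell)$, and it goes from $0$ to $\Sigma$ in $\lceil N/\ell\rceil$ steps. If $\ell\le N$, then \eqref{eq:mart} gives $\|\Sigma\|_p^2\lesssim pN\ell$. If $\ell>N$, then $|\Sigma|^2\le N^2\le N\ell$.
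\end{proof}

We next recall the inequality of Merlev\`ede, Peligrad and Rio \cite[Theorem 2]{MPR}. Let $\zeta_i$ be centred real variables with $|\zeta_i|\le M$, whose Rosenblatt mixing coefficients are at most $e^{-b'\ell}$ for some $b'>0$. There is $c=c(b')>0$ such that, for $N\ge2$ and $x>0$,
\begin{equation}\label{eq:MPR}
\PP(|\Sigma|\ge x)\le2\exp\Big(-\frac{cx^2}{Nv^2+M^2+xM\log^2N}\Big),
\end{equation}
where $v^2:=\sup_i\big(\E[\zeta_i^2]+2\sum_{j>i}|\E[\zeta_i\zeta_j]|\big)$. Rosenblatt's coefficients are at most $\min\{\frac14,\alpha_\ell\}$, so the hypothesis holds when $\eta=1$.

\begin{lemma}\label{lem:bern}
Let $F$ be real-valued, with $|\zeta_i|\le M$ and $\E[\zeta_i^2]\le\sigma^2$ for all $i$. For $N\ge3$, $z\ge1$ and $y:=z\log^{3/\eta}N$,
\[
\PP\big(|\Sigma|>3(\sigma\sqrt{Ny}+My)\big)\lesssim N^{2-cz^{2\beta}}.
\]
\end{lemma}

\begin{proof}
We may assume that $M=1$. Let $x:=3(\sigma\sqrt{Ny}+y)$.

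\step{Case $\eta=1$.}
From $|\E[\zeta_i\zeta_j]|\le\min\{\sigma^2,\alpha_{j-i}\}$ we get $v^2\lesssim\sigma^2\log N+1/N$. The denominator in \eqref{eq:MPR} is then $\lesssim x^2\log^2(N)/y$, and the probability is at most $2N^{-cz}$.

\step{Case $\eta<1$.}
We use the classical splitting into arithmetic progressions. Let $\ell:=\lceil\sqrt y\rceil$, $u:=\pm\min\{1,\sqrt{y/(N\sigma^2)}\}$ and $G_i:=\E_{i-\ell}[e^{u\zeta_i}]$. We have $\E[G_i]\le1+u^2\sigma^2$, and testing against the sign of $G_i-\E[G_i]$ gives $\E|G_i-\E[G_i]|\le e\alpha_\ell$. By Markov's inequality, outside an event of probability $eN^2\alpha_\ell$,
\[
G_i\le\exp(u^2\sigma^2+1/N)\quad\text{for all }i\le N.
\]
For each residue class $J\subset\{1,\dots,N\}$ modulo $\ell$, successive conditioning shows that $\prod_{i\in J}e^{u\zeta_i}/G_i$ has expectation $1$. It thus exceeds $e^{y/\ell}$ with probability at most $e^{-y/\ell}$. Multiplying over the classes, we find that
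\[
u\Sigma\le y+Nu^2\sigma^2+1\le3y
\]
outside an event of probability $eN^2\alpha_\ell+Ne^{-y/\ell}\lesssim N^2\exp(-cy^{\eta/2})$. The two signs of $u$ give $|\Sigma|\le x$. Finally, $y^{\eta/2}\ge z^{2\beta}\log N$.
\end{proof}

\section{Proof for Markov chains}\label{app:markov}
For a chain as in Section \ref{sec:markov}, Doeblin's theorem shows that the $\ell$-step kernel is within $Ce^{-c\ell}$ of $\rho$ in total variation, uniformly in the starting point. Hence $\alpha_\ell\lesssim e^{-c\ell}$, and the bias $\E[\mu^N]-\rho$ has total variation $\lesssim1/N$. Moreover, $\rho$ and the densities of all $X_i$, $i\ge1$, take values in $[\lambda,\Lambda]$.

The equality of the laws was used only to centre the sums in Proposition \ref{prop:fluct}. There the bias adds $O(\sup|F|_H/N)$ to $\mathcal E(\mu)^{1/2}$, and $O(1/(ns))$ to the left-hand side of \eqref{eq:point}. Both terms are absorbed by the stated bounds, and the rest of the proof is unchanged.

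\end{document}
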